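# Sensitivity to the anomalous quartic $W^+W^-\gamma\gamma$ couplings from central high-mass $W$ pairs at the LHeC and the FCC-he

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the dimension-8 $W^+W^-\gamma\gamma$ couplings in $e^-p\to e^-\gamma^*\gamma^*p\to e^-W^+W^-p$, keeping only $W$ pairs of large mass produced at large angle. The event yield is derived analytically at leading order, including interference with the Standard Model. At the FCC-he with $\sqrt s=5.29$ TeV, 1000 fb$^{-1}$ and a 30% selection probability, the expected 95% C.L. intervals include $f_{T5}/\Lambda^4\in[-0.023,0.012]$ TeV$^{-4}$ and $|f_{M2}/\Lambda^4|<0.047$ TeV$^{-4}$. Compared with the projection from $e^-p\to pW^-\gamma\nu_e$ at the same energy and luminosity, the intervals are 23 to 32 times narrower for the seven $f_{M,i}$ and 3.7 to 12 times narrower for the six $f_{T,j}$. With the pair mass restricted to less than 2.9 TeV, eleven intervals respect partial-wave unitarity and are 2.5 to 370 times narrower than the unitarized intervals of the 2026 ATLAS combination. We also bound all five structures of the vertex simultaneously.

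*Keywords:* quartic gauge boson couplings, photon fusion, electron-proton colliders.

## I. Introduction

Gauge symmetry fixes the self-interactions of the electroweak bosons in the Standard Model (SM). Heavy new states can alter the quartic vertices while leaving the cubic ones unchanged. Such anomalous quartic gauge couplings (aQGC) are described by dimension-8 operators [1, 2].

The $WW\gamma\gamma$ vertex has been studied at photon colliders [3] and in photon fusion at proton colliders [4]. The present limits come from the LHC. They include the ATLAS combination [5], semileptonic vector-boson scattering at CMS [6], and $Z\gamma jj$, $\gamma\gamma jj$ and photon-induced $WW$ production [7, 8].

For the Large Hadron electron Collider (LHeC) and the Future Circular Collider-hadron electron (FCC-he) [9], projections exist for $ep\to\nu_e\gamma\gamma j$ [10], $\gamma^*\gamma^*\to W^+W^-$ [11], $\gamma^*p\to W\gamma q'X$ [12] and the $WWZ\gamma$ vertex [13]. Gutiérrez-Rodríguez, Hernández-Ruíz, Gurkanli, Ari and Köksal [14] used $e^-\gamma^*\to W^-\gamma\nu_e$. They reached $f_{T5}/\Lambda^4\in[-0.191,0.235]$ TeV$^{-4}$ at $\sqrt s=5.29$ TeV and found their sensitivity comparable to or better than that of Refs. [11, 12]. We take Ref. [14] as the benchmark. The FCC-he results of Ref. [10] assume higher energies, 7.07 and 10 TeV.

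In the channel of Ref. [14] the electron must emit a virtual $W$, whereas it emits photons much more readily. Reference [11], the closest work to ours, uses these photons but applies only basic acceptance cuts, so its SM sample is dominated by low-mass and forward pairs. We show that one central high-mass bin retains a large anomalous signal and only about two SM events. Selecting high masses is an idea familiar from $pp$ photon fusion [4]. Our contribution is the analytic $ep$ calculation and the limits that follow from it.

All numbers below come from the displayed formulas and one tabulated quadrature. No event generator or detector simulation is used.

Section II reduces the operators to five vertex structures. Section III gives the photon spectra, Section IV the cross-section, and Section V the projected limits. Section VI concludes.

## II. Dimension-8 operators relevant for the process $e^-p\to e^-\gamma^*\gamma^*p\to e^-W^+W^-p$

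We add $\sum_i(f_i/\Lambda^4)O_i$ to the SM Lagrangian, with the thirteen operators of Ref. [14] and no dimension-6 terms. Writing $W_{\mu\nu}=W^I_{\mu\nu}\sigma^I/2$ and $\Phi_{\mu\nu}=(D_\mu\Phi)^\dagger D_\nu\Phi$, they are

$$
\begin{aligned}
O_{M0}&=\mathrm{Tr}[W_{\mu\nu}W^{\mu\nu}]\,\Phi_\beta{}^\beta, &
O_{M1}&=\mathrm{Tr}[W_{\mu\nu}W^{\nu\beta}]\,\Phi_\beta{}^\mu,\\
O_{M2}&=B_{\mu\nu}B^{\mu\nu}\,\Phi_\beta{}^\beta, &
O_{M3}&=B_{\mu\nu}B^{\nu\beta}\,\Phi_\beta{}^\mu,\\
O_{M4}&=(D_\mu\Phi)^\dagger W_{\beta\nu}D^\mu\Phi\,B^{\beta\nu}, &
O_{M5}&=(D_\mu\Phi)^\dagger W_{\beta\nu}D^\nu\Phi\,B^{\beta\mu},\\
O_{M7}&=(D_\mu\Phi)^\dagger W_{\beta\nu}W^{\beta\mu}D^\nu\Phi, &
O_{T0}&=(\mathrm{Tr}[W_{\mu\nu}W^{\mu\nu}])^2,\\
O_{T1}&=\mathrm{Tr}[W_{\alpha\nu}W^{\mu\beta}]\,\mathrm{Tr}[W_{\mu\beta}W^{\alpha\nu}], &
O_{T2}&=\mathrm{Tr}[W_{\alpha\mu}W^{\mu\beta}]\,\mathrm{Tr}[W_{\beta\nu}W^{\nu\alpha}],\\
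O_{T5}&=\mathrm{Tr}[W_{\mu\nu}W^{\mu\nu}]\,B_{\alpha\beta}B^{\alpha\beta}, &
O_{T6}&=\mathrm{Tr}[W_{\alpha\nu}W^{\mu\beta}]\,B_{\mu\beta}B^{\alpha\nu},\\
O_{T7}&=\mathrm{Tr}[W_{\alpha\mu}W^{\mu\beta}]\,B_{\beta\nu}B^{\nu\alpha}.
\end{aligned}\tag{1}
$$

Reference [2] adds the Hermitian conjugate to $O_{M5}$. In that convention our limits on $f_{M5}$ are halved.

To extract the vertex, put $W^3_{\mu\nu}\to s_WF_{\mu\nu}$ and $B_{\mu\nu}\to c_WF_{\mu\nu}$, and replace the upper component of $D_\mu\Phi$ by $im_WW^+_\mu$. This gives

$$
\begin{aligned}
\mathcal L_{WW\gamma\gamma}={}&m_W^2\left[a_1F_{\alpha\beta}F^{\alpha\beta}W^+_\mu W^{-\mu}+a_2F_{\mu\alpha}F^{\nu\alpha}W^{+\mu}W^-_\nu\right]\\
&+b_1(F\cdot F)(W^+\cdot W^-)+b_2(F\cdot W^+)(F\cdot W^-)+b_3\,\mathrm{tr}(FFW^+W^-).
\end{aligned}\tag{2}
$$

In the second line every symbol is a field strength, $F\cdot W=F_{\mu\nu}W^{\mu\nu}$, and the trace runs over Lorentz indices. The coefficients are

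$$
\begin{aligned}
\Lambda^4a_1&=\tfrac12s_W^2f_{M0}+c_W^2f_{M2}+\tfrac12s_Wc_Wf_{M4},\\
\Lambda^4a_2&=-\tfrac12s_W^2f_{M1}-c_W^2f_{M3}+\tfrac12s_Wc_Wf_{M5}+\tfrac14s_W^2f_{M7},\\
\Lambda^4b_1&=s_W^2f_{T0}+c_W^2f_{T5},\\
\Lambda^4b_2&=s_W^2f_{T1}+c_W^2f_{T6},\\
\Lambda^4b_3&=s_W^2f_{T2}+c_W^2f_{T7}.
\end{aligned}\tag{3}
$$

This reduction to five structures is known [15]. We use $s_W^2=0.231$ and $\alpha=1/137.036$.

## III. Photoproduction at the LHeC and the FCC-he

We consider the four configurations of Ref. [14], with $E_e=60$ or $140$ GeV and $E_p=7$ or $50$ TeV. They give $s=1.68,\ 3.92,\ 12$ and $28$ TeV$^2$. As in that work, the proton stays intact, and a rapidity gap or a forward detector is assumed to reject ordinary $ep$ collisions.

Let $x$ and $y$ be the energy fractions of the photons from the proton and the electron. The pair mass is $\hat s=xys$. In the equivalent photon approximation [16], the number densities are

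$$
f_p(x)=\frac{\alpha}{\pi}\frac{p(x)}{x},\qquad f_e(y)=\frac{\alpha}{2\pi}\,g(y).\tag{4}
$$

For the proton we use the elastic dipole spectrum of Refs. [14, 16], with $Q^2_{\max}=2$ GeV$^2$. With $\xi=x^2/(1-x)$ and $v=1/(1+\theta)$, it reads

$$
\begin{aligned}
p(x)={}&(1-x)\left[\varphi(2.817)-\varphi(1.24\,\xi)\right],\\
\varphi(\theta)={}&(1+7.155\,\xi)\Big[-\ln\big(1+\tfrac1\theta\big)+\sum_{k=1}^3\frac{v^k}{k}\Big]+\frac{1.24\,\xi v^3}{\theta}\\
&+0.0276\big(1+\tfrac\xi4\big)\Big[\ln(1+3.96v)+\sum_{k=1}^3\frac{(-3.96v)^k}{k}\Big].
\end{aligned}\tag{5}
$$

This spectrum ends at $x\simeq0.75$.

For the electron we take $Q^2_{\max}=100$ GeV$^2$, well below both $m_W^2$ and $\hat s$. Then

$$
g(y)=\frac{1+(1-y)^2}{y}\Big[L+\ln\frac{1-y}{y^2}\Big]-\frac{2(1-y)}{y},\qquad L=\ln\frac{Q_{\max}^2}{m_e^2}=19.763.\tag{6}
$$

Only three moments of the luminosity will be needed, namely $n=-1,1,3$ in

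$$
\int_{xy>\tau}dx\,dy\,f_pf_e\,(xy)^n=\frac{\alpha^2}{2\pi^2}I_n(\tau),\qquad
I_n(\tau)=\int_\tau^{0.75}dx\,x^{n-1}p(x)K_n(\tau/x),\tag{7}
$$

where $K_n(r)=\int_r^1y^ng(y)\,dy$. Define

$$
d_k=1-r^k,\quad L_r=L+\ln(1-r),\quad P_1=2r-r^2+\tfrac13r^3,\quad P_3=\tfrac23r^3-\tfrac12r^4+\tfrac15r^5 .
$$

The following expressions vanish at $r=1$ and can be checked by differentiation:

$$
\begin{aligned}
K_{-1}&=\Big(\frac{2d_1}{r}+2\ln r+d_1\Big)L_r+2\,\mathrm{Li}_2(1-r)+d_1-\frac{4\ln r+6d_1}{r}-2\ln^2r+2r\ln r,\\
K_1&=\big(\tfrac43-P_1\big)L_r+2P_1\ln r+\tfrac23d_1+\tfrac13d_2+\tfrac19d_3,\\
K_3&=\big(\tfrac{11}{30}-P_3\big)L_r+2P_3\ln r-\tfrac{11}{30}d_1-\tfrac{11}{60}d_2-\tfrac{31}{90}d_3+\tfrac{13}{40}d_4+\tfrac1{25}d_5 .
\end{aligned}\tag{8}
$$

**Table I.** Ingredients of Eq. (7). The integrands vanish at $x=\tau$ and at $x=0.75$.

| $x$ | $p(x)$ | $K_{-1},K_1,K_3$ at $r=0.15/x$ | $K_{-1},K_1,K_3$ at $r=0.30/x$ |
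|---|---|---|---|
| 0.20 | 0.8855 | 5.995, 4.446, 3.388 | – |
| 0.25 | 0.6311 | 12.98, 7.576, 4.814 | – |
| 0.30 | 0.4533 | 20.79, 9.913, 5.520 | 0, 0, 0 |
| 0.35 | 0.3229 | 29.33, 11.74, 5.914 | 2.838, 2.421, 2.081 |
| 0.40 | 0.2248 | 38.48, 13.21, 6.151 | 5.995, 4.446, 3.388 |
| 0.45 | 0.1509 | 48.17, 14.42, 6.303 | 9.380, 6.137, 4.236 |
| 0.50 | 0.0963 | 58.33, 15.43, 6.405 | 12.98, 7.576, 4.814 |
| 0.55 | 0.0576 | 68.89, 16.30, 6.475 | 16.79, 8.822, 5.222 |
| 0.60 | 0.0314 | 79.81, 17.04, 6.526 | 20.79, 9.913, 5.520 |
| 0.65 | 0.0149 | 91.1, 17.7, 6.56 | 24.98, 10.88, 5.743 |
| 0.70 | 0.0052 | 102.6, 18.3, 6.59 | 29.33, 11.74, 5.914 |

Simpson's rule on Table I gives

$$
(I_{-1},I_1,I_3)=
\begin{cases}
(30.16,\ 1.299,\ 0.0798), & \tau=0.15,\\
(1.755,\ 0.2286,\ 0.0331), & \tau=0.30.
\end{cases}\tag{9}
$$

Halving the step on the steepest panel, $0.15<x<0.25$ for $n=-1$, changes that integral by 0.5%.

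## IV. The total cross-section for two exchanged quasi-real photons

Let $z$ be the cosine of the $W^+$ angle in the pair rest frame. We select

$$
\hat s>0.15\,s,\qquad |z|<0.6.\tag{10}
$$

Then $|\hat t|,|\hat u|>0.03\,s$, so we can expand in $m_W^2/|\hat t|$. This parameter is below 0.8% at 5.29 TeV, 1.8% at 3.46 TeV, 5.5% at 1.98 TeV and 13% at 1.30 TeV. We keep the leading power, and the LHeC numbers are correspondingly less precise. The operators (1) have no cubic vertices, so they enter only through the contact term (2).

### Transverse $W$ bosons

Label the photons 1, 2 and the $W$ bosons 3, 4. Let $F_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-k_i^\nu\epsilon_i^\mu$ and $(ij)=F_i\cdot F_j$, with all particles incoming. Each $F_i$ is self-dual or anti-self-dual, which gives two rules:

- For equal helicities, $\{F_i,F_j\}=-\tfrac12(ij)\mathbf 1$ and $|(ij)|=2|k_i\cdot k_j|$.
- For opposite helicities, $[F_i,F_j]=0$ and $(ij)=0$.

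Put $X=(12)(34)$, $Y=(13)(24)$ and $Z=(14)(23)$. The contact amplitude is

$$
2b_1X+b_2(Y+Z)+\tfrac12b_3\,\mathrm{tr}\big(\{F_1,F_2\}\{F_3,F_4\}\big).\tag{11}
$$

If the two photons share a helicity and so do the two $W$ bosons, the trace equals $X$. If 1 and 3 have one helicity and 2 and 4 the other, it equals $4\,\mathrm{tr}(F_1F_3F_2F_4)=Y$. Exchanging 3 and 4 gives $Z$. The amplitude vanishes when exactly three helicities agree. When all four agree, $X:Y:Z=\hat s^2:\hat t^2:\hat u^2$.

The nonzero SM amplitudes at this order are $2e^2/(\hat t\hat u)$ times $\hat s^2$, $\hat u^2$ or $\hat t^2$ [3, 17]. For each helicity configuration the phase relative to Eq. (11) is constant, so it can be fixed in the forward limit. There the helicity-conserving contact structures are squared moduli and hence positive.

The SM amplitude is $s_W^2$ times the Yang–Mills amplitude for $W^3W^3\to W^1W^1$. Its forward pole has the group factor $\sum_e[(T^e)_{13}]^2=-1$, opposite to that for the repulsion of like charges. The pole is therefore $+2e^2\hat s/(-\hat t)$, also positive.

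### Longitudinal $W$ bosons

By the equivalence theorem [18], we replace $m_WW^\pm_\mu$ with the gradient of a charged scalar. The first line of Eq. (2) then gives

$$
2a_1(12)\,p_3\cdot p_4+a_2\big(F_{1\mu\alpha}F_2^{\nu\alpha}+F_{2\mu\alpha}F_1^{\nu\alpha}\big)p_3^\mu p_{4\nu}.\tag{12}
$$

For equal photon helicities the bracket is $\tfrac12(12)\delta_\mu^\nu$, and the amplitude is $(a_1+a_2/4)\hat s^2$ up to a phase.

For opposite helicities take $\boldsymbol\epsilon_1=\boldsymbol\epsilon_2=(1,i,0)/\sqrt2$, so that $(\epsilon_1\cdot p_3)(\epsilon_2\cdot p_3)=\hat t\hat u/(2\hat s)$. Equation (12) becomes $-a_2\hat t\hat u/2$.

In the same convention, the SM amplitude is that of scalar QED:

$$
2e^2\,\epsilon_1\cdot\epsilon_2+\frac{4e^2\hat s}{\hat t\hat u}(\epsilon_1\cdot p_3)(\epsilon_2\cdot p_3).
$$

It vanishes for equal helicities and equals $2e^2$ for opposite ones.

### Cross-section

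Define

$$
\kappa_1=2b_1+\tfrac12b_3,\quad \kappa_2=b_2+\tfrac12b_3,\quad \kappa_3=b_2,\quad \kappa_4=a_1+\tfrac14a_2,\quad \kappa_5=-\tfrac12a_2 .\tag{13}
$$

In terms of physical helicities, the leading amplitudes are the following and their parity images:

$$
\begin{aligned}
\mathcal M_{++;++}&=\Big(\frac{2e^2}{\hat t\hat u}+\kappa_1\Big)\hat s^2, &
\mathcal M_{++;--}&=\kappa_1\hat s^2+\kappa_3(\hat t^2+\hat u^2),\\
\mathcal M_{+-;+-}&=\Big(\frac{2e^2}{\hat t\hat u}+\kappa_2\Big)\hat u^2, &
\mathcal M_{+-;-+}&=\Big(\frac{2e^2}{\hat t\hat u}+\kappa_2\Big)\hat t^2,\\
\mathcal M_{+-;00}&=\Big(\frac{2e^2}{\hat t\hat u}+\kappa_5\Big)\hat t\hat u, &
\mathcal M_{++;00}&=\kappa_4\hat s^2 .
\end{aligned}\tag{14}
$$

Let $w=\hat t\hat u/\hat s^2=(1-z^2)/4$. Averaging over photon helicities gives

$$
\begin{aligned}
\frac{d\hat\sigma}{dz}=\frac1{64\pi\hat s}\Big\{&\Big(\frac{2e^2}{w}+\kappa_1\hat s^2\Big)^2+(1-4w+2w^2)\Big(\frac{2e^2}{w}+\kappa_2\hat s^2\Big)^2\\
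&+(2e^2+\kappa_5w\hat s^2)^2+\hat s^4\big[\kappa_1+\kappa_3(1-2w)\big]^2+\kappa_4^2\hat s^4\Big\}.
\end{aligned}\tag{15}
$$

Over $|z|<0.6$, the integrals of $w^{-2},\ w^{-1},\ 1,\ w,\ w^2$ are $15+8\ln4,\ 4\ln4,\ 1.2,\ 0.264,\ 0.058944$. Hence

$$
\hat\sigma=\frac1{64\pi}\Big[\frac{134.4\,e^4}{\hat s}+4e^2\hat s\,\mathcal J+\hat s^3\mathcal Q\Big],\tag{16}
$$

$$
\begin{aligned}
\mathcal J&=5.545\,\kappa_1+1.273\,\kappa_2+0.264\,\kappa_5,\\
\mathcal Q&=2.4\,\kappa_1^2+1.344\,\kappa_1\kappa_3+0.3798\,\kappa_3^2+0.2619\,\kappa_2^2+1.2\,\kappa_4^2+0.05894\,\kappa_5^2 .
\end{aligned}\tag{17}
$$

For a single nonzero coupling $c$, write $\mathcal J=jc$ and $\mathcal Q=qc^2$, with

| | $a_1$ | $a_2$ | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|
| $j$ | 0 | −0.132 | 11.09 | 1.273 | 3.409 |
| $q$ | 1.2 | 0.08974 | 9.6 | 0.6417 | 0.6655 |

Two checks are available.

1. At $\kappa_i=0$, Eq. (15) gives the known high-energy SM result $d\hat\sigma/d\Omega=(3\alpha^2/2\hat s)\,[1-4/(3w)+2/(3w^2)]$.
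2. For equal coefficients, our quadratic terms for $f_{M0},f_{M1},f_{T0},f_{T1},f_{T2}$ are in the ratio $1:0.075:32:2.1:2.2$. The MadGraph cross-sections in Table II of Ref. [11], at 1.98 TeV and with different cuts, give $1:0.077:31:2.6:2.2$.

### Event yield

Let $\varepsilon$ be the probability that a pair satisfying Eq. (10) is selected, branching fractions included. We take it to be independent of kinematics and polarization. Equations (7) and (16) give

$$
N=n_0+n_1\mathcal J+n_2\mathcal Q,\qquad
(n_0,n_1,n_2)=C\,\varepsilon\mathcal L\,\Big(\frac{134.4\,e^4I_{-1}}{s},\ 4e^2sI_1,\ s^3I_3\Big).\tag{18}
$$

Here $\mathcal L$ is the integrated luminosity and $C=(\hbar c)^2\alpha^2/(128\pi^3)=5.224\times10^{-3}$ fb TeV$^2$.

Our benchmark is $\varepsilon=0.3$. It corresponds to the hadronic and the $e,\mu$ semileptonic modes, with branching fractions 0.45 and 0.29, and to assumed efficiencies of 0.6 per $W$ jet and 0.8 per lepton.

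At 5.29 TeV the selected bosons have $p_T>0.8$ TeV and $|\eta|<4.3$. We therefore assume that merged $W$ jets can be tagged and that leptons are measured in the forward region. Reference [14] does not make these two assumptions, but it also applies no reconstruction efficiency. Section V shows how the results depend on $\varepsilon$.

## V. Projections on the aQGC $f_{M,i}/\Lambda^4$ and $f_{T,j}/\Lambda^4$ at the LHeC and the FCC-he

With so few events, a Gaussian $\chi^2$ would overstate the sensitivity, so we use Poisson statistics. For an observed count $n$, define $\mu_{95}(n)$ by

$$
e^{-\mu_{95}}\sum_{k=0}^n\frac{\mu_{95}^k}{k!}=0.05 .
$$

For $n=0,\dots,4$ this gives $3.00,\ 4.74,\ 6.30,\ 7.75,\ 9.15$. The set of couplings with $N\le\mu_{95}(n)$ has at least 95% coverage, however many couplings vary.

For the expected limit we set $n$ to the SM median and write $\Delta=\mu_{95}(n)-n_0$. A single coupling then lies in the interval

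$$
c\in\bar c\pm\sqrt{\bar c^{\,2}+\frac{\Delta}{n_2q}},\qquad \bar c=-\frac{n_1j}{2n_2q}.\tag{19}
$$

**Table II.** Yields and expected 95% C.L. intervals in TeV$^{-4}$, for one vertex coupling at a time. The luminosity is 100 fb$^{-1}$ at the LHeC and 1000 fb$^{-1}$ at the FCC-he. The last column adds the cut $\hat s<0.30\,s$, for which the two rows of Eq. (9) are subtracted.

| $\sqrt s$ (TeV) | 1.30 | 1.98 | 3.46 | 5.29 | 5.29, window |
|---|---|---|---|---|---|
| $n_0$ | 3.18 | 1.36 | 4.45 | 1.91 | 1.80 |
| $n_1$ (TeV$^4$) | 0.1255 | 0.293 | 8.96 | 20.9 | 17.2 |
| $n_2$ (TeV$^8$) | 0.0593 | 0.753 | 216 | 2745 | 1606 |
| $n$; $\Delta$ | 3; 4.57 | 1; 3.38 | 4; 4.70 | 2; 4.39 | 2; 4.50 |
| $a_1$ | ±8.0 | ±1.9 | ±0.135 | ±0.0365 | ±0.0483 |
| $a_2$ | [−28, 31] | [−6.8, 7.4] | [−0.463, 0.524] | [−0.128, 0.139] | [−0.169, 0.185] |
| $b_1$ | [−4.3, 1.9] | [−0.94, 0.50] | [−0.0773, 0.0293] | [−0.0180, 0.0092] | [−0.0244, 0.0120] |
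| $b_2$ | [−13, 9.1] | [−3.1, 2.3] | [−0.230, 0.148] | [−0.0580, 0.0429] | [−0.0776, 0.0563] |
| $b_3$ | [−17, 6.6] | [−3.8, 1.8] | [−0.316, 0.103] | [−0.0723, 0.0332] | [−0.0980, 0.0430] |

Equation (3) converts Table II into our main result, Table III.

**Table III.** Expected 95% C.L. intervals on $f_i/\Lambda^4$ in TeV$^{-4}$ at the FCC-he with 1000 fb$^{-1}$, one coefficient at a time. The comparison is with the strongest results of Ref. [14], its Table VIII. The gain is the ratio of interval widths at 5.29 TeV. Neither analysis has an upper mass cut.

| | This work, 3.46 TeV | This work, 5.29 TeV | Ref. [14], 5.29 TeV | Gain |
|---|---|---|---|---|
| $f_{M0}$ | ±1.2 | ±0.32 | [−10.0, 10.3] | 32 |
| $f_{M1}$ | [−4.5, 4.0] | [−1.2, 1.1] | [−26.1, 27.5] | 23 |
| $f_{M2}$ | ±0.18 | ±0.047 | [−1.49, 1.59] | 32 |
| $f_{M3}$ | [−0.68, 0.60] | [−0.18, 0.17] | [−3.68, 4.46] | 23 |
| $f_{M4}$ | ±0.64 | ±0.17 | [−5.91, 5.27] | 32 |
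| $f_{M5}$ | [−2.2, 2.5] | [−0.61, 0.66] | [−15.4, 14.3] | 23 |
| $f_{M7}$ | [−8.0, 9.1] | [−2.2, 2.4] | [−55.6, 51.5] | 23 |
| $f_{T0}$ | [−0.33, 0.13] | [−0.078, 0.040] | [−0.726, 0.659] | 12 |
| $f_{T1}$ | [−1.0, 0.64] | [−0.25, 0.19] | [−0.815, 0.810] | 3.7 |
| $f_{T2}$ | [−1.4, 0.45] | [−0.31, 0.14] | [−1.49, 2.22] | 8.1 |
| $f_{T5}$ | [−0.10, 0.038] | [−0.023, 0.012] | [−0.191, 0.235] | 12 |
| $f_{T6}$ | [−0.30, 0.19] | [−0.075, 0.056] | [−0.21, 0.29] | 3.8 |
| $f_{T7}$ | [−0.41, 0.13] | [−0.094, 0.043] | [−0.79, 0.39] | 8.6 |

The yields explain the gain. With $f_{T5}/\Lambda^4$ in TeV$^{-4}$, Tables IV and V of Ref. [14] correspond to about $770\,(f_{T5}/\Lambda^4)^2$ anomalous events over about 800 SM events. Our quadratic term is $1.56\times10^4\,(f_{T5}/\Lambda^4)^2$ events over 1.9.

At 3.46 TeV the gains are 18 to 20 for the $f_{M,i}$ and about 3 to 8 for the $f_{T,j}$. They are smaller at the LHeC, where we compare with the better of the two decay channels of Ref. [14]. For $(f_{M2},f_{M3},f_{T5},f_{T6},f_{T7})$ they are $(8.3,\ 4.0,\ 4.3,\ 1.0,\ 2.4)$ at 1.98 TeV and $(5.6,\ 2.8,\ 3.1,\ 0.7,\ 1.7)$ at 1.30 TeV. Thus the LHeC gives no improvement on the structure $b_2$.

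### All vertex couplings at once

Write $\mathcal Q=\kappa^TM\kappa$ and $\mathcal J=J^T\kappa$. The matrix $M$ in Eq. (17) is positive definite, so the allowed region is the ellipsoid

$$
(\kappa-\bar\kappa)^TM(\kappa-\bar\kappa)\le R^2,\qquad
\bar\kappa=-\frac{n_1}{2n_2}M^{-1}J,\qquad R^2=\frac{\Delta}{n_2}+\bar\kappa^TM\bar\kappa .\tag{20}
$$

At 5.29 TeV, $\bar\kappa=(-0.0175,\,-0.0185,\,0.0309,\,0,\,-0.0171)$ and $R=0.0455$, in TeV$^{-4}$. A linear combination $u^T\kappa$ ranges over $u^T\bar\kappa\pm R\sqrt{u^TM^{-1}u}$. Inverting Eq. (13) gives the simultaneous intervals, in TeV$^{-4}$,

$$
\begin{gathered}
a_1\in[-0.11,\,0.094],\qquad a_2\in[-0.34,\,0.41],\\
b_1\in[-0.044,\,0.076],\qquad b_2\in[-0.073,\,0.135],\qquad b_3\in[-0.37,\,0.18].
\end{gathered}\tag{21}
$$

These hold with all thirteen coefficients free. Each is narrower than the corresponding one-at-a-time interval of Ref. [14]. As with any probe of this vertex alone, only the five combinations (3) are constrained.

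### Unitarity and the LHC limits

For one operator at a time, partial-wave unitarity requires $|f_i/\Lambda^4|\le U_i/\hat s^2$, with the constants $U_i$ of Ref. [2]. The window $0.15<\hat s/s<0.30$ uses only pair masses between 2.05 and 2.90 TeV, so its limits do not rely on the amplitude at higher masses. Table IV compares them with the ATLAS intervals obtained under the same unitarity bounds.

**Table IV.** Intervals on $f_i/\Lambda^4$ in TeV$^{-4}$ from the window at 5.29 TeV, and the observed unitarized intervals in Table 2 of Ref. [5]. The $f_{M5}$ entries of Refs. [2, 5] are not rescaled, which is conservative.

| | This work | $U_i/\pi$ | Unitarity bound at 2.90 TeV | ATLAS | Gain |
|---|---|---|---|---|---|
| $f_{M0}$ | ±0.42 | $32/\sqrt6$ | 0.58 | [−2.08, 2.22] | 5.1 |
| $f_{M1}$ | [−1.6, 1.5] | $128/\sqrt6$ | 2.3 | [−5.44, 5.18] | 3.5 |
| $f_{M2}$ | ±0.063 | $16/\sqrt2$ | 0.50 | [−23.7, 22.8] | 370 |
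| $f_{M3}$ | [−0.24, 0.22] | $64/\sqrt2$ | 2.0 | [−6.56, 6.63] | 29 |
| $f_{M4}$ | ±0.23 | 32 | 1.4 | [−3.59, 3.63] | 16 |
| $f_{M5}$ | [−0.80, 0.88] | 64 | 2.8 | [−3.04, 3.10] | 3.7 |
| $f_{M7}$ | [−2.9, 3.2] | $256/\sqrt6$ | 4.7 | [−7.90, 7.65] | 2.5 |
| $f_{T0}$ | [−0.106, 0.052] | 12/5 | 0.107 | [−0.32, 0.22] | 3.4 |
| $f_{T1}$ | [−0.34, 0.24] | 24/5 | 0.21 | [−0.16, 0.16] | – |
| $f_{T2}$ | [−0.42, 0.19] | 96/13 | 0.33 | [−0.61, 0.42] | – |
| $f_{T5}$ | [−0.032, 0.016] | $8/\sqrt3$ | 0.21 | [−0.15, 0.17] | 6.8 |
| $f_{T6}$ | [−0.10, 0.073] | 48/7 | 0.31 | [−0.55, 0.57] | 6.4 |
| $f_{T7}$ | [−0.13, 0.056] | $32/\sqrt3$ | 0.82 | [−0.52, 0.56] | 5.9 |

Eleven intervals lie within the unitarity bound, that for $f_{T0}$ only marginally. The intervals for $f_{T1}$ and $f_{T2}$ do not, and we claim no improvement on the LHC for these two.

Without unitarization, the best LHC interval on $f_{T5}/\Lambda^4$ is $[-0.088,0.099]$ TeV$^{-4}$ [7], five times wider than ours in Table III. For the operators that contain no $B_{\mu\nu}$, the non-unitarized CMS limits [6] are of the same order as ours.

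### Dependence on the assumptions

The yield $n_0$ contains only the irreducible $\gamma\gamma\to W^+W^-$ background. We have not computed reducible backgrounds, such as $e\gamma^*\to\nu WZ$ or photoproduction that survives the gap requirement. Radiative corrections and detector resolution are also omitted.

Equation (19) nevertheless bounds the effect of a lower rate or of an additional known background. The centre $\bar c$ depends on neither, and $n_2\propto\varepsilon$. Every interval at 5.29 TeV in Table III therefore widens by at most

$$
\rho=\sqrt{\frac{\Delta}{4.39}\,\frac{0.3}{\varepsilon}}\qquad(\rho\ge1).\tag{22}
$$

**Table V.** Largest widening under less favourable conditions.

| $\varepsilon$ | Total background | $\Delta$ | $\rho$ |
|---|---|---|---|
| 0.15 | 0.95 (irreducible only) | 3.79 | 1.3 |
| 0.02 | 0.13 (irreducible only) | 2.87 | 3.1 |
| 0.30 | 10 | 6.96 | 1.3 |
| 0.30 | 50 | 13.3 | 1.7 |
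| 0.10 | 10 | 6.96 | 2.2 |

Every value of $\rho$ is below the smallest gain in Table III, which is 3.7. All thirteen intervals thus remain narrower than those of Ref. [14], even with a 2% selection probability or with 26 times the irreducible background.

Finally, a proton tag might accept only $x<0.35$. Truncating Table I there gives $(I_{-1},I_1,I_3)=(21.5,\ 0.785,\ 0.0332)$, and the intervals widen by a factor of 1.4.

## VI. Summary and conclusions

We have derived the leading-order yield of central high-mass $W$ pairs from photon fusion in $ep$ collisions, as a function of all five $WW\gamma\gamma$ structures generated by the thirteen operators.

At the 5.29 TeV FCC-he, this selection improves the projected limits of Ref. [14] by factors of 23 to 32 for the $f_{M,i}$ and 3.7 to 12 for the $f_{T,j}$. The five vertex couplings can be bounded simultaneously, more tightly than Ref. [14] bounds them one at a time. With an upper mass cut, eleven limits respect unitarity and are stronger than the unitarized ATLAS combination.

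These results are projections under the detector assumptions of Section IV, and the reducible backgrounds still require a dedicated study. To our knowledge they are the strongest projections for these $WW\gamma\gamma$ operators at the FCC-he energies and luminosity considered. They are not meant to compete with projections for a 100 TeV proton collider or a multi-TeV muon collider.
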